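\documentclass{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title[Growth of potentially positive elements]{A short proof of the growth of potentially positive elements in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An element of a free group is ``potentially positive'' if some automorphism takes it to a word with no inverse letters.
Dinowitz, Koch-Hyde, O'Connor and Olive determined the number of such elements of length $n$ in $F_2$ up to a constant factor.
We give a short, self-contained proof of their theorem.
A potentially positive word is traced by a path in the plane along which a linear function increases.
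This rules out four kinds of subword, and one estimate counts the words that remain.
\end{abstract}

\maketitle

\section{Introduction}

Call a word in the free group $F_2=F(a,b)$ \textbf{positive} if neither $a^{-1}$ nor $b^{-1}$ occurs in it, and \textbf{potentially positive} if it is the image of a positive word under an automorphism.

One reason to study these words is that a one-relator group with a positive relator has good properties:
\begin{itemize}
\item It is residually solvable \cite{Baumslag}.
\item It is residually finite if the relator satisfies $C'(1/6)$ \cite{Wise}.
\end{itemize}
Changing the relator by an automorphism does not change the group, so one would like to know how far such results reach.

\begin{question}
How many of the reduced words of length $n$ in $F_2$ are potentially positive?
\end{question}

Goldstein \cite{Goldstein} and Lee \cite{Lee} gave algorithms which recognize these words; see \cite{Shpilrain} for a survey.
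The question itself was answered by Dinowitz, Koch-Hyde, O'Connor and Olive, and our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.2]{DKOO}}]\label{thm:main}
The number of potentially positive words of length $n$ in $F_2$ is $\Theta(\lambda^n)$, where $\lambda\approx 2.50507$ is the largest root of
\begin{equation}\label{eqn:poly}
t^4-3t^3+t^2+t-1.
\end{equation}
\end{theorem}

The difficulty lies in the upper bound.
The proof in \cite{DKOO} starts from two earlier results on potentially positive words, a criterion of Goldstein and a lemma of Koch-Hyde, O'Connor and Olive.
It iterates them to build an infinite binary tree of languages, and compares the branches using a growth-sensitivity theorem and two encodings.
We replace all of this with two steps.
\begin{itemize}
\item A positive word is a staircase in the plane, and automorphisms act by linear maps.
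So a potentially positive word is traced by a path on which some linear function increases.
Every restriction we need can be read off from this path (Proposition~\ref{prop:subwords}).
\item We sort the words obeying these restrictions by their longest run of $a^{-1}$.
One inequality bounds all the classes at once (Proposition~\ref{prop:count}), and the total is a Riemann sum for $\int_0^\infty e^{-\delta t}\,dt$.
\end{itemize}
The only outside facts used are Nielsen's generators for $\operatorname{Aut}(F_2)$ and the fundamental group of the punctured torus.

Several ingredients come from earlier work.
The words giving the lower bound, and the reason they are potentially positive, are those of \cite[Section 4.1]{DKOO}.
The subwords we forbid are those forbidden in the languages $R^nL$ of \cite[Section 5]{DKOO}, and our restrictions imply Goldstein's criterion.
Reading primitive words from straight lines in a grid is classical \cite{Series}; we use monotone paths in place of lines.
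Tracking how a pole moves when long runs are forbidden is the standard method for longest-run problems \cite{Knuth}, \cite[Chapter V]{FS}.

\section{Background}

\subsection{Growth}
We write $g\in O(h)$ if $g(n)\le Ch(n)$ for some constant $C$ and all large $n$, and $g\in\Theta(h)$ if also $h\in O(g)$.
The \textbf{generating function} of a set of words is the sum of $x^{|u|}$ over its members $u$.

\subsection{Free groups}
Put $A=a^{-1}$ and $B=b^{-1}$.
When describing an automorphism we omit any generator that it fixes.
A \textbf{relabeling} is one of the eight automorphisms that permute $\{a,A,b,B\}$.
A \textbf{cyclic subword} of a nonempty cyclically reduced word $w$ is a finite subword of $\cdots www\cdots$.

\subsection{The punctured torus}
Let $T=(\R^2\setminus\Z^2)/\Z^2$.
The \textbf{grid lines} $x\in\Z$ and $y\in\Z$ divide the plane into unit squares.
We identify $\pi_1(T)$ with $F_2$ by letting $a$ and $b$ be the unit steps to the right and upward from a point inside a square.
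Free homotopy classes of closed curves in $T$ then correspond to conjugacy classes in $F_2$.

A closed curve in $T$, traversed forever in both directions, lifts to a path in $\R^2\setminus\Z^2$.
Suppose this path is polygonal, with no vertex on a grid line.
Write down $a$, $A$, $b$ or $B$ whenever it crosses a grid line going right, left, up or down, respectively.
The result is its \textbf{cutting sequence}.
Since the complement of the grid in $T$ is an open square, the letters written during one traversal spell an element of the conjugacy class of the curve.

The following fact is classical.

\begin{lemma}\label{lem:linear}
For each $\sigma\in\operatorname{Aut}(F_2)$ there is an $M\in\operatorname{GL}_2(\Z)$ whose action on $T$ takes curves representing any $w$ to curves representing $\sigma(w)$.
\end{lemma}
\begin{proof}
By Nielsen's theorem \cite{Nielsen}, $\operatorname{Aut}(F_2)$ is generated by $a\leftrightarrow b$, $a\mapsto A$ and $b\mapsto ab$.
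These are induced by the linear maps sending $(x,y)$ to $(y,x)$, $(-x,y)$ and $(x+y,y)$, as one sees from the images of the two unit steps starting at $(\frac13,\frac13)$.
The conclusion passes to products and inverses.
\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{definition}
A \textbf{good block} is a word $ba^i$ with $i\in\Z$, or a word $ba^iBa^l$ with $i,l\ge1$.
\end{definition}

The generating function of the good blocks is
\[
f(x)=\frac{x+x^2}{1-x}+\frac{x^4}{(1-x)^2}.
\]
It increases from $0$ to $\infty$ on $[0,1)$, so it equals $1$ at exactly one point $\rho$ of this interval.
Since
\[
(1-x)^2\bigl(1-f(x)\bigr)=1-3x+x^2+x^3-x^4,
\]
the number $1/\rho$ is the only root of \eqref{eqn:poly} greater than $1$.
Thus $\rho=1/\lambda$.
Moreover $f(2/5)=226/225>1$, so $\rho<2/5$ and $\lambda>5/2$.

\begin{theorem}\label{thm:lower}
Products of good blocks are reduced and potentially positive.
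The number of them of length $n$ is $\Theta(\lambda^n)$.
\end{theorem}
\begin{proof}
Each block begins with its only $b$, and none ends in $B$.
So a product of blocks is reduced and determines its factors.

To a product of length $n$, apply $b\mapsto ba^n$.
This fixes $ba^iBa^l$ and sends $ba^i$ to $ba^{n+i}$, where $n+i\ge0$.
Now no $A$ remains and every $B$ follows an $a$, so $a\mapsto ab$ makes the word positive.

The products have the rational generating function $1/(1-f(x))$.
The series $f$ has nonnegative coefficients, and the coefficient of $x$ is $1$.
Hence $\operatorname{Re}f(x)<f(\rho)=1$ for every complex $x\ne\rho$ with $|x|\le\rho$.
So $\rho$ is the only pole in this disk, and it is simple because $f'(\rho)>0$.
By partial fractions, the $n$th coefficient is asymptotic to $\lambda^n/(\rho f'(\rho))$.
\end{proof}

\section{Upper bound}

The upper bound rests on two propositions.
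The first is a necessary condition for potential positivity.

\begin{proposition}\label{prop:subwords}
Let $w$ be nonempty, cyclically reduced and potentially positive.
After a relabeling, there is a real number $\theta>1$ such that:
\begin{enumerate}
\item[(i)] neither $AB$ nor $BA$ is a cyclic subword of $w$;
\item[(ii)] if $A^k$ is a cyclic subword of $w$, then $k<\theta+1$;
\item[(iii)] if $Ba^jB$ is a cyclic subword of $w$, where $j\ge0$, then $j>\theta-1$.
\end{enumerate}
\end{proposition}

So a long run of $A$'s forces consecutive $B$'s to be far apart.
The second proposition counts words with this property.

\begin{definition}
For $k\ge2$, a \textbf{$k$-block} is a word $ba^i$ with $i\ge-k$, or a word
\[
ba^iB\,(a^{j_1}B)\cdots(a^{j_s}B)\,a^l
\qquad\text{with } i,l\ge1,\quad s\ge0,\quad j_1,\dots,j_s\ge k-1.
\]
Let $N_k(n)$ be the number of words of length $n$ which are products of $k$-blocks, with $N_k(0)=1$.
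\end{definition}

\begin{proposition}\label{prop:count}
There is a $\delta>0$ such that, for all $k\ge2$ and $n\ge0$,
\[
N_k(n)\le\lambda^ne^{-\delta n\rho^k}.
\]
\end{proposition}

We first deduce the main theorem from these.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:lower} gives the lower bound.
For the upper bound, let $W_n$ be the set of cyclically reduced words of length $n\ge1$ which satisfy (i)--(iii) for some $\theta>1$.
Take $w\in W_n$ and read it cyclically.
By (i), the only possible neighbors of $A$ are $A$ and $b$.

Suppose $w$ contains no $b$.
Since (ii) excludes $A^n$, it is then one of the $2^n$ words in $a$ and $B$.

Otherwise, let $k$ be the larger of $2$ and the length of the longest run of $A$'s.
Then $\theta>k-1$, by (ii) or because $\theta>1$.
So (iii) gives $j\ge k-1$ for every cyclic subword $Ba^jB$.
Cut $w$ just before each $b$.
Each piece is a $b$ followed either by a run of $A$'s, or by a word in $a$ and $B$ which neither begins nor ends with $B$.
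Each piece is therefore a $k$-block, and if $k\ge3$ one of them is $bA^k$.
As a word of length $n$ has at most $n$ rotations,
\begin{equation}\label{eqn:classes}
|W_n|\le 2^n+nN_2(n)+\sum_{k=3}^{n-1}nN_k(n-k-1).
\end{equation}

The first two terms are $O(\lambda^n)$, by $\lambda>2$ and Proposition~\ref{prop:count}.
For the sum, that proposition and the inequality $(k+1)\rho^k\le1$ give
\[
nN_k(n-k-1)
\le e^\delta\lambda^n\cdot n\rho^ke^{-\delta n\rho^k}
\le\frac{e^\delta\lambda^n}{1-\rho}\int_{n\rho^{k+1}}^{n\rho^k}e^{-\delta t}\,dt.
\]
The intervals of integration do not overlap, so the sum in \eqref{eqn:classes} is at most $e^\delta\lambda^n/(\delta(1-\rho))$.
Thus $|W_n|\le C\lambda^n$ for some constant $C$ and all $n\ge1$.

Finally, a potentially positive reduced word of length $n\ge1$ can be written without cancellation as $uwu^{-1}$, with $w$ nonempty, cyclically reduced and potentially positive.
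If $|u|=i$, there are at most $4^i$ choices for $u$, and by Proposition~\ref{prop:subwords} at most $8|W_{n-2i}|$ choices for $w$.
Since $\lambda^2>4$, the total is at most
\[
8C\sum_{i\ge0}4^i\lambda^{n-2i}\in O(\lambda^n).\qedhere
\]
\end{proof}

We now prove the two propositions.

\begin{proof}[Proof of Proposition~\ref{prop:subwords}]
Write $w=\sigma(p)$ with $p$ positive, and take $M$ from Lemma~\ref{lem:linear}.
Choose a point $z$ such that neither $z$ nor $Mz$ is on a grid line.
Follow $\cdots ppp\cdots$ by unit steps right and up through the points of $z+\Z^2$.
The function $x+\sqrt2\,y$ increases strictly along this staircase.

Now apply $M$.
We get a polygonal path with no vertex on a grid line, which lifts a curve representing $w$.
Some linear function $h=\alpha x+\beta y$ increases strictly along it.
Like $x+\sqrt2\,y$, the function $h$ vanishes at no nonzero point of $\Z^2$, so $\alpha\beta\ne0$ and $|\alpha|\ne|\beta|$.
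Reflecting in the axes and exchanging the coordinates only relabel $w$.
After doing so and rescaling $h$, we may assume that
\[
h=x+\theta y,\qquad\theta>1.
\]

The cutting sequence of the path describes a walk from square to square.
Two adjacent inverse letters are a step and its immediate reversal.
Deleting them leaves a walk, in which every other step crosses the same side as before.
Make such deletions in every period until the sequence reads $\cdots www\cdots$.
Each remaining step keeps its original crossing point, and $h$ still increases strictly from each of these points to the next.

Given a cyclic subword of $w$, translate by $\Z^2$ so that its first step enters the square $[0,1]^2$.
This changes the values of $h$ by a constant.
The first and last crossing points then lie on the sides listed below.
The infimum of $h$ on the first side must be less than its supremum on the last, which is the inequality in the final column.
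\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
\text{subword} & \text{first side} & \text{last side} & \text{inequality}\\
\hline\hline
AB & \{1\}\times(0,1) & (0,1)\times\{0\} & 1<1\\ \hline
BA & (0,1)\times\{1\} & \{0\}\times(0,1) & \theta<\theta\\ \hline
A^k & \{1\}\times(0,1) & \{2-k\}\times(0,1) & 1<2-k+\theta\\ \hline
Ba^jB & (0,1)\times\{1\} & (j,j+1)\times\{0\} & \theta<j+1\\ \hline
\end{array}
\]
The first two rows are impossible, which proves (i).
The last two are (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Compared with the good blocks, the $k$-blocks lose the long runs of $A$'s and gain the blocks with $s\ge1$.
We show that the loss outweighs the gain.
For $0<x\le2/5$, the generating function of the $k$-blocks converges to
\[
f_k(x)=\frac{x+x^2-x^{k+2}}{1-x}+\frac{x^4}{(1-x)^2}\cdot\frac{1}{1-x^k/(1-x)}.
\]
Subtracting from $f$ gives
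\begin{equation}\label{eqn:gap}
f(x)-f_k(x)=\frac{x^{k+2}}{1-x}\left(1-\frac{x^2}{(1-x)(1-x-x^k)}\right)\ge\frac{x^{k+2}}{3},
\end{equation}
because the fraction inside the parentheses is largest at $x=2/5$ and $k=2$, where it equals $20/33<2/3$.

By the mean value theorem there is an $L$ such that $f(\rho e^t)\le1+Lt$ whenever $\rho\le\rho e^t\le2/5$.
Choose $\delta>0$ with $\rho e^\delta\le2/5$ and $L\delta\le\rho^2/3$, and put $x_k=\rho e^{\delta\rho^k}$.
Then $\rho\le x_k\le2/5$, and \eqref{eqn:gap} gives
\[
f_k(x_k)\le1+L\delta\rho^k-\frac{\rho^{k+2}}{3}\le1.
\]
It follows by induction on $n$ that $N_k(n)\le x_k^{-n}$.
Indeed $N_k(0)=1$, and for $n\ge1$, summing over the possible first blocks $u$ gives
\[
N_k(n)\le\sum_{|u|\le n}N_k(n-|u|)\le x_k^{-n}f_k(x_k)\le x_k^{-n}.
\]
Since $x_k^{-n}=\lambda^ne^{-\delta n\rho^k}$, this is the claimed bound.
\end{proof}

\end{document}
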